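\documentclass[12pt]{amsart}

\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Rem}[Def]{Remark}
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Cor}[Def]{Corollary}
\newtheorem{Claim}{Claim}
\newtheorem{Q}{Question}

\newcommand{\ZFC}{\ensuremath{\mathsf{ZFC}}}
\newcommand{\Lb}{\mathrm{L}^{2b}}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\Add}{\mathrm{Add}}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\otp}{\mathrm{otp}}
\newcommand{\res}{\mathord{\upharpoonright}}

\begin{document}

\title[Compactness and L\"owenheim numbers]{Compactness and L\"owenheim numbers of Boolean-valued second-order logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
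Ikegami proved that, given a proper class of Woodin cardinals, a theory in Boolean-valued second-order logic has a model as soon as its countable subsets do. We strengthen this theorem by bounding the size of the model by an Erd\H{o}s cardinal, and we show that Erd\H{o}s cardinals cannot be avoided in such a bound. It follows that the L\"owenheim number of the logic can lie below the least $\omega_1$-Erd\H{o}s cardinal. This is optimal in the Erd\H{o}s hierarchy and answers a question of Ikegami and V\"a\"an\"anen. We then drop the Woodin cardinals. Relative to two extendible cardinals, the compactness number can be any of $\omega_3,\omega_4,\dots$, or $\omega_{\omega+1}$, or the successor of a supercompact cardinal. This answers a question of Usuba.
\end{abstract}

\maketitle

\section{Introduction}

Boolean-valued second-order logic $\Lb$, due to Ikegami and V\"a\"an\"anen~\cite{IV}, has the syntax of second-order logic, but its second-order quantifiers range over Boolean-valued relations. A theory has a model in this sense exactly when it has a full second-order model in some set generic extension. The first main theorem of Ikegami's paper~\cite{Ikegami} says that if there is a proper class of Woodin cardinals, then the compactness number of $\Lb$ is $\omega_1$. For full second-order logic, Magidor~\cite{Magidor} had identified this number as the least extendible cardinal.

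We take up three matters left open by Ikegami's theorem:
\begin{itemize}
\item The size of the model that compactness provides.
\item The L\"owenheim number $\ell^{2b}$ (the least infinite cardinal such that each satisfiable sentence has a model of at most that size).
\item The compactness number when there is no proper class of Woodin cardinals.
\end{itemize}

Regarding sizes, the proof in~\cite{Ikegami} bounds the model by a Woodin cardinal lying above the theory and above models of its countable subsets. Under the same hypothesis, we prove that if the countable subsets of an infinite theory $T$ have models of size at most $\alpha$, and $\eta\to(\alpha)^{<\omega}_{|T|}$, then $T$ has a model of size at most $\eta$ (Theorem~\ref{thm:size}). It is not enough to assume this partition relation for all countable order types (Proposition~\ref{prop:lower}).

Regarding the L\"owenheim number, Ikegami and V\"a\"an\"anen showed that it can be smaller than the least Woodin cardinal \cite[Theorem~9.17]{IV}. They asked whether large cardinals characterize it, and in particular whether it can be smaller than the least measurable cardinal (\cite[Question~9.18]{IV}, \cite[Question~2]{Ikegami}). Write $\kappa(\alpha)$ for the least $\alpha$-Erd\H{o}s cardinal. Given a proper class of Woodin cardinals, we show that
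\[
\sup_{\alpha<\omega_1}\kappa(\alpha)<\ell^{2b}<\kappa(\omega_1)
\]
holds after collapsing any sufficiently large cardinal to $\omega$. The first inequality needs no forcing, so the second is optimal in this hierarchy. In another generic extension, $\ell^{2b}$ is above the least Woodin cardinal (Theorem~\ref{thm:loewenheim}).

Regarding the compactness number, Ikegami proved in $\ZFC$ that it is the least weakly generically extendible cardinal. Usuba~\cite{Usuba} built a model in which $\omega_2$ is the least generically extendible cardinal, and there the compactness number is $\omega_2$. He asked whether the same is possible for $\omega_3,\omega_4,\dots$ and for $\omega_{\omega+1}$ \cite[Section~4]{Usuba}. To our knowledge, no value other than $\omega_1$ and $\omega_2$ had been realized. We answer all cases of his question positively (Theorem~\ref{thm:values}). We also obtain the double successor of any prescribed regular uncountable cardinal below the large cardinals used, and the successor of a supercompact cardinal. The last case shows that a supercompact cardinal cannot replace the proper class of Woodin cardinals in Ikegami's theorem, even if the compactness number is assumed to exist.

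Table~\ref{table} compares these results with the earlier ones.

\begin{table}[h]
\centering
\begin{tabular}{p{4cm}p{4cm}p{5cm}} \hline
 & Earlier work & This paper \\ \hline
Size of the model given by compactness & below a Woodin cardinal & at most an Erd\H{o}s cardinal \\ \hline
L\"owenheim number & consistently below the least Woodin cardinal & consistently below $\kappa(\omega_1)$; always above $\kappa(\alpha)$ for $\alpha<\omega_1$ \\ \hline
Consistent values of the compactness number & $\omega_1$, $\omega_2$ & also $\omega_n$ for all $n\ge3$, $\omega_{\omega+1}$, the successor of a supercompact \\ \hline
\end{tabular}
\medskip
\caption{Cardinal bounds for Boolean-valued second-order logic}\label{table}
\end{table}

We do not determine all possible values of the compactness number: $\omega_{\omega+2}$ and limit cardinals remain open. The second main theorem of~\cite{Ikegami}, on the inner model $C^{2b}$, is not treated here.

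Section~\ref{sec:basics} collects the known results that we use. Sections~\ref{sec:size}, \ref{sec:loewenheim} and~\ref{sec:compactness} treat the three matters above in turn, and Section~\ref{sec:Q} contains open questions.

\section{Basic definitions and theorems}\label{sec:basics}

Our base theory is $\ZFC$. We refer to~\cite{Kanamori} for large cardinals, and to~\cite{CummingsHB} for iterated forcing and the lifting of elementary embeddings. A poset is \emph{$\rho$-directed closed} if its directed subsets of size less than $\rho$ have lower bounds, and \emph{$\rho$-closed} is meant in the same way. We write $j[X]$ for the pointwise image of $X$. For ordinal-valued functions on a limit ordinal $\nu$, $f<^*g$ means that $f(i)<g(i)$ for all sufficiently large $i<\nu$.

A Boolean-valued structure consists of a non-empty set $A$, a complete Boolean algebra $\mathbb{B}$, and $\mathbb{B}$-valued interpretations on $A$ of the symbols of a language. See \cite[Section~2]{Ikegami} for the Boolean values of formulas.

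\begin{Def}
Let $T$ be a set of second-order sentences.
\begin{enumerate}[(1)]
\item A \emph{model} of $T$ is a Boolean-valued structure in which the infimum of the values of the sentences of $T$ is not $0$. Its \emph{size} is the cardinality of its first-order universe $A$. A \emph{full model} is a model in the sense of ordinary full second-order logic.
\item An infinite cardinal $\kappa$ is \emph{$\Lb$-compact} if every theory whose subsets of size less than $\kappa$ have models has a model. The least such $\kappa$ is the \emph{compactness number} of $\Lb$.
\end{enumerate}
\end{Def}

We use the next lemma constantly, mostly without mention.

\begin{Lem}[Ikegami and V\"a\"an\"anen]\label{lem:semantics}
Let $\eta$ be a cardinal. A theory has a model of size at most $\eta$ if and only if, in some set generic extension, it has a full model whose universe is an ordinal $\le\eta$.
\end{Lem}

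\begin{proof}
See \cite[Lemma~2.4]{IV} and \cite[Section~2]{Ikegami}. The translations given there keep the first-order universe fixed.
\end{proof}

As in~\cite{Magidor}, we fix a sentence $\Phi_0$ whose full models are, up to isomorphism, the structures $(V_\beta,\in)$ for limit ordinals $\beta$.

\begin{Def}[Ikegami]
An infinite cardinal $\kappa$ is \emph{weakly generically extendible} if for each $\alpha>\kappa$, some set generic extension $V[H]$ contains an elementary embedding $j\colon V_\alpha\to V_\beta^{V[H]}$ with $j(\kappa)>\alpha$. It is \emph{generically extendible} if $j$ can always be chosen with critical point $\kappa$.
\end{Def}

\begin{Thm}\label{thm:known}
${}$
\begin{enumerate}[(1)]
\item (Ikegami) A cardinal is $\Lb$-compact if and only if it is weakly generically extendible.\label{known1}
\item (Usuba) If $\kappa$ is generically extendible, it remains so after any $\kappa$-c.c.\ forcing.\label{known2}
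\end{enumerate}
\end{Thm}

\begin{proof}
See \cite[Section~3]{Ikegami} and \cite[Section~5]{Usuba}.
\end{proof}

The relation $\eta\to(\alpha)^{<\omega}_\vartheta$ says that for each $c\colon[\eta]^{<\omega}\to\vartheta$ there is $I\subseteq\eta$ of order type $\alpha$ such that $c$ is constant on each $[I]^n$. The Erd\H{o}s cardinal $\kappa(\alpha)$ is the least $\eta$ with $\eta\to(\alpha)^{<\omega}_2$. For limit ordinals $\alpha$, the cardinals $\kappa(\alpha)$ are inaccessible and strictly increasing, and $\kappa(\alpha)\to(\alpha)^{<\omega}_\vartheta$ for all $\vartheta<\kappa(\alpha)$ \cite[Section~7]{Kanamori}. The cardinal $\kappa(\omega_1)$ is smaller than every Ramsey cardinal, hence than every measurable cardinal.

A set $a\subseteq\wp(\eta)$ is \emph{stationary} if for each $F\colon\eta^{<\omega}\to\eta$, some member of $a$ is closed under $F$.

\begin{Thm}[Woodin]\label{thm:tower}
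Let $\delta$ be a Woodin cardinal, $\eta<\delta$, and $a\subseteq\wp(\eta)$ stationary. In some set generic extension $V[G]$ there is an elementary embedding $j\colon V\to N$, with $N$ transitive, such that $j(\delta)=\delta$, $V_\delta^N=V_\delta^{V[G]}$, and $j[\eta]\in j(a)$.
\end{Thm}

\begin{proof}
Force with the stationary tower $\mathbb{P}_{<\delta}$ below $a$; see \cite[Chapter~2]{Larson}.
\end{proof}

The remaining results are needed only in Section~\ref{sec:compactness}.

\begin{Thm}[Corazza]\label{thm:laver}
If $\kappa$ is extendible, there is $f\colon\kappa\to V_\kappa$ such that for all $\alpha\ge\kappa+\omega$ and $x\in V_\alpha$, some elementary $j\colon V_\alpha\to V_\beta$ has critical point $\kappa$ and satisfies $j(\kappa)>\alpha$ and $j(f)(\kappa)=x$.
\end{Thm}

\begin{proof}
See~\cite{Corazza}.
\end{proof}

\begin{Def}[Mitchell~\cite{Mitchell}]
Let $\mu<\sigma<\gamma$ be regular cardinals with $\mu^{<\mu}=\mu$ and $\gamma$ inaccessible. The poset $\mathbb{M}(\mu,\sigma,\gamma)$ consists of the pairs $(p,q)$ such that $p\in\Add(\mu,\gamma)$, $q$ is a function on a subset of $\gamma$ of size less than $\sigma$, and each $q(\xi)$ is a nice $\Add(\mu,\xi)$-name for a condition in $\Add(\sigma,1)$. We put $(p',q')\le(p,q)$ if $p'\le p$, $\dom(q')\supseteq\dom(q)$, and $p'\res\xi\Vdash q'(\xi)\le q(\xi)$ for all $\xi\in\dom(q)$.
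\end{Def}

\begin{Lem}[Mitchell; Abraham]\label{lem:mitchell}
Let $G$ be generic for $\mathbb{M}=\mathbb{M}(\mu,\sigma,\gamma)$.
\begin{enumerate}[(1)]
\item $\mathbb{M}$ is $\mu$-directed closed and $\gamma$-c.c., and has size $\gamma$. It preserves the cardinals $\le\sigma$ and forces $2^\mu=\gamma=\sigma^+$. Each sequence of ordinals of length less than $\sigma$ in $V[G]$ is added by the $\Add(\mu,\gamma)$ part of $G$.\label{M1}
\item If $\eta\in(\sigma,\gamma)$ is inaccessible, then $G$ restricts to a generic filter $G_\eta$ on $\mathbb{M}(\mu,\sigma,\eta)$. In $V[G_\eta]$, the quotient is a projection of $\mathbb{T}\times\Add(\mu,[\eta,\gamma))$ for some $\sigma$-closed $\mathbb{T}$.\label{M2}
\end{enumerate}
\end{Lem}

\begin{proof}
See \cite{Mitchell} and \cite[Section~2]{Abraham}. These facts are usually stated for $\sigma=\mu^+$, so we recall the two points where $\sigma$ matters. First, $\mathbb{M}$ is a projection of the product of $\Add(\mu,\gamma)$, which is $\mu^+$-c.c., with the $\sigma$-closed poset of conditions $(\emptyset,q)$. So Easton's lemma applies.

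Second, let $c$ be the Cohen part of $G_\eta$. Then $\mathbb{T}$ is the set of $q$ with domain in $[\eta,\gamma)$, where $q'\le q$ if $(p,q')\le(p,q)$ for some $p\in c$. A descending sequence in $\mathbb{T}$ of length less than $\sigma$ lies in $V[c]$. By the chain condition, its domains are covered by a set in $V$ of size less than $\sigma$. A name for the sequence gives names for the coordinatewise unions, and these form a lower bound.
\end{proof}

\begin{Thm}[Magidor; Woodin]\label{thm:prikry}
Let $D$ be a normal measure on $\lambda$, let $B\in D$, and suppose $2^\lambda=\lambda^+$. There is a $\lambda^+$-c.c.\ poset which forces $\lambda=\omega_\omega$ and adds a sequence $(\eta_n\mid n<\omega)$ from $B$, cofinal in $\lambda$, with the following property. For each $n$, the cardinal $(\eta_n^{+4})^V$ remains regular, and all its subsets lie in an intermediate extension of $V$ by a poset of size $\eta_n$.
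\end{Thm}

\begin{proof}
This is Prikry forcing with a guiding generic and the interleaved collapses $\Col(\eta_n^{+5},{<}\eta_{n+1})$. The intermediate extension is given by the finite product of the collapses below $\eta_n$. See~\cite{Cummings92} and \cite[Section~2]{GS}.
\end{proof}

\section{Sizes of models}\label{sec:size}

In this section, we add a bound on the size of the model to Ikegami's compactness theorem. Like him, we use the stationary tower. The bound comes from forcing below a set of Chang-type substructures.

\begin{Thm}\label{thm:size}
Suppose there is a proper class of Woodin cardinals. Let $\alpha$, $\vartheta$ and $\eta$ be infinite cardinals with $\eta\to(\alpha)^{<\omega}_\vartheta$. Let $T$ be a theory with $|T|\le\vartheta$, each countable subset of which has a model of size at most $\alpha$. Then $T$ has a model of size at most $\eta$.
\end{Thm}

\begin{proof}
The partition relation implies $\vartheta<\eta$. Let
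\[
a=\{X\subseteq\eta\mid X\cap\vartheta\text{ is countable and }\otp(X)\ge\alpha\}.
\]
Rowbottom's argument (see \cite[Section~8]{Kanamori}) shows that $a$ is stationary. Indeed, given $F\colon\eta^{<\omega}\to\eta$, choose functions $h_n\colon[\eta]^{k(n)}\to\eta$ for $0<n<\omega$, with $k(n)\le n$, such that the closure of any infinite $I\subseteq\eta$ under $F$ is $\bigcup_n h_n\bigl[[I]^{k(n)}\bigr]$. For $s\in[\eta]^n$, let $c(s)$ be the value of $h_n$ at the first $k(n)$ elements of $s$ if this value is below $\vartheta$, and $0$ otherwise. Let $I$ be homogeneous for $c$ of order type $\alpha$. As $I$ has no largest element, each $h_n$ takes at most one value below $\vartheta$ on $[I]^{k(n)}$. So the closure of $I$ under $F$ belongs to $a$.

Write $T=\{\phi_\xi\mid\xi<\vartheta\}$. For each countable $x\subseteq\vartheta$, choose a model $M(x)$ of $\{\phi_\xi\mid\xi\in x\}$ whose universe is an ordinal $\le\alpha$. Take a Woodin cardinal $\delta>\eta$ such that the function $M$ is in $V_\delta$, and let $j\colon V\to N\subseteq V[G]$ be given by Theorem~\ref{thm:tower}. Since $j[\eta]\in j(a)$, the set $j[\vartheta]=j[\eta]\cap j(\vartheta)$ is countable in $N$, and
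\[
j(\alpha)\le\otp(j[\eta])=\eta.
\]
By elementarity, $M^*=j(M)(j[\vartheta])$ is in $N$ a model of $\{j(\phi_\xi)\mid\xi<\vartheta\}$ whose universe is an ordinal $\le\eta$. The same holds in $V[G]$, because $M^*\in V_\delta^N=V_\delta^{V[G]}$. Each $j(\phi_\xi)$ arises from $\phi_\xi$ by replacing every symbol $R$ with $j(R)$. Undoing this renaming gives a model of $T$ in $V[G]$ with the same universe. Hence a further set generic extension contains a full model of $T$ whose universe is an ordinal $\le\eta$. Now apply Lemma~\ref{lem:semantics} in $V$.
\end{proof}

Up to renaming of symbols, the countable theories form a set. So one $\alpha$ serves for all theories, and only the number of colours depends on $T$.

\begin{Cor}\label{cor:size}
Suppose there is a proper class of Woodin cardinals. There is a cardinal $\alpha$ such that every infinite theory $T$ whose countable subsets have models has a model of size at most the least $\eta$ with $\eta\to(\alpha)^{<\omega}_{|T|}$.\qed
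\end{Cor}

Any measurable cardinal above $\alpha$ and $|T|$ satisfies this relation, so the corollary contains Ikegami's theorem. We next show that a partition relation of this kind is necessary. For an infinite cardinal $\vartheta$, let $e(\vartheta)$ be the least $\gamma$ such that $\gamma\to(\alpha)^{<\omega}_\vartheta$ for all $\alpha<\omega_1$. Thus $e(\omega)=\sup_{\alpha<\omega_1}\kappa(\alpha)$.

\begin{Prop}\label{prop:lower}
Suppose $e(\vartheta)$ exists. There is a theory of size $\vartheta$ whose countable subsets have models of size at most $|V_{e(\omega)+\omega}|$, but which has no model of size at most $e(\vartheta)$. There is also a single sentence which has a model, but none of size at most $e(\omega)$.
\end{Prop}

\begin{proof}
Let $\Phi_1$ be the conjunction of $\Phi_0$ with the statement that some infinite cardinal $\gamma$ satisfies $\gamma\to(\alpha)^{<\omega}_\omega$ for all countable $\alpha$. Let $T$ consist of $\Phi_1$ and sentences saying that the constants $c_\xi$, for $\xi<\vartheta$, are distinct natural numbers. Each countable subset of $T$ holds in an expansion of $V_{e(\omega)+\omega}$.

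Consider a model of $\Phi_1$ with universe $A$. It yields a full model on $A$ in some $V[H]$, which is isomorphic to some $V_\beta^{V[H]}$. Let $\gamma<\beta$ witness $\Phi_1$ there. Then $|A|^V\ge|A|^{V[H]}>\gamma$.

Suppose that the full model satisfies all of $T$, so that $\vartheta$ is countable in $V[H]$. Given $c\colon[\gamma]^{<\omega}\to\vartheta$ in $V$ and $\alpha<\omega_1^V$, there is in $V[H]$ a homogeneous set for $c$ of order type $\alpha$. We now use Silver's absoluteness argument. Fix an enumeration of $\alpha$ in $V$, and form the tree of finite attempts to build an increasing map from $\alpha$ onto a homogeneous set. It is ill-founded in $V[H]$, hence in $V$. So $\gamma\ge e(\vartheta)$. If we only have $\Phi_1$, the same argument with $\omega$ colours gives $\gamma\ge e(\omega)$.
\end{proof}

\section{L\"owenheim numbers}\label{sec:loewenheim}

In this section, we locate $\ell^{2b}$ among the large cardinals. The point is that a theory can demand that a given cardinal be collapsed, and Theorem~\ref{thm:size} limits what this demand costs in size.

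\begin{Thm}\label{thm:loewenheim}
${}$
\begin{enumerate}[(1)]
\item If $\kappa(\alpha)$ exists for all $\alpha<\omega_1$, then $\ell^{2b}>\sup_{\alpha<\omega_1}\kappa(\alpha)$.\label{L1}
\item Suppose there is a proper class of Woodin cardinals. For every cardinal $\vartheta\ge\ell^{2b}$, the poset $\Col(\omega,\vartheta)$ forces $\ell^{2b}<\kappa(\omega_1)$. In particular, it forces that $\ell^{2b}$ is below the least measurable cardinal.\label{L2}
\item If there is a Woodin cardinal, then in some set generic extension there is a Woodin cardinal below $\ell^{2b}$.\label{L3}
\end{enumerate}
\end{Thm}

\begin{proof}
\ref{L1} This is the last assertion of Proposition~\ref{prop:lower}.

\ref{L2} In $V$, let $\zeta=2^\vartheta$ and $\eta=\kappa(\vartheta+\omega)$, where the sum is the ordinal sum. Then $\eta$ is inaccessible and above $\vartheta$, so $\eta\to(\vartheta)^{<\omega}_\zeta$. Also $\eta<\kappa(\vartheta^+)$. Let $g$ be $\Col(\omega,\vartheta)$-generic over $V$.

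We first show that $\ell^{2b}\le\eta$ in $V[g]$. Suppose $\phi$ has a model in $V[g]$. By Lemma~\ref{lem:semantics} it has one in $V$, and so it has one of size at most $\vartheta$. Take new unary predicates $P$ and $R$ and new constants $c_\xi$ for $\xi<\zeta$. Let $T$ say that $P$ is the universe of a substructure satisfying $\phi$, that $R$ is countable, and that the $c_\xi$ are distinct elements of $R$. In $V$, each countable subset of $T$ has a model of size at most $\vartheta$. By Theorem~\ref{thm:size}, $T$ has a model of size at most $\eta$.

Thus, in some set generic extension $V[H]$, the ordinal $\zeta$ is countable and $\phi$ has a full model whose universe is an ordinal $\le\eta$. As $\zeta$ is countable there, $V[H]$ contains a filter $g'$ which is $\Col(\omega,\vartheta)$-generic over $V$, and $V[H]$ is a set generic extension of $V[g']$. So $\phi$ has a model of size at most $\eta$ in $V[g']$. By the weak homogeneity of the collapse, this also holds in $V[g]$.

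It remains to see that $\eta<\kappa(\omega_1)$ in $V[g]$. Choose $c\colon[\eta]^{<\omega}\to2$ in $V$ with no homogeneous set of size $\vartheta^+$. Since the collapse has size $\vartheta$, each set of ordinals of size $\omega_1^{V[g]}=\vartheta^+$ in $V[g]$ has a subset of that size in $V$. So $c$ has no uncountable homogeneous set in $V[g]$.

\ref{L3} Let $\delta$ be the least ordinal which is a Woodin cardinal in some set generic extension, and work in such an extension. The conjunction of $\Phi_0$ with ``there is a Woodin cardinal'' has a model. Any model of it becomes, in a further extension, a rank $V_\beta$ containing a Woodin cardinal. That cardinal is at least $\delta$ by minimality, so the model has size greater than $\delta$.
\end{proof}

\begin{Rem}
The proof of \ref{L3} applies to any property which is verified in a rank $V_\beta$, such as being huge. Set forcing preserves a proper class of Woodin cardinals, so \ref{L2} and \ref{L3} can be applied alternately. Hence this hypothesis does not decide how $\ell^{2b}$ compares with the least $\omega_1$-Erd\H{o}s, measurable, or Woodin cardinal.
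\end{Rem}

\section{Compactness numbers}\label{sec:compactness}

In this section, we construct models with prescribed compactness number.

\begin{Thm}\label{thm:values}
Suppose $\kappa<\Theta$ are extendible cardinals, and let $\sigma<\kappa$ be regular and uncountable. For each of the following statements, there are a set generic extension and an inaccessible cardinal $\theta$ of that extension whose rank $V_\theta$ satisfies the statement.
\begin{enumerate}[(1)]
\item The compactness number of $\Lb$ is the successor of a supercompact cardinal.\label{V1}
\item The compactness number of $\Lb$ is $\sigma^{++}$. Here the extension preserves all cardinals $\le\sigma$.\label{V2}
\item The compactness number of $\Lb$ is $\omega_{\omega+1}$.\label{V3}
\end{enumerate}
In each case, the compactness number is the least generically extendible cardinal.
\end{Thm}

To make $\lambda^+$ the compactness number, we need generic embeddings which move $\lambda^+$ arbitrarily high, and we must prevent any set forcing from doing the same to $\lambda$. For the second task we use an object which forcing can create but cannot remove.

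\begin{Def}
Let $\gamma$ be a regular uncountable cardinal. A \emph{slim chain} on $\gamma$ is a $<^*$-increasing sequence $(f_\xi\mid\xi<\gamma)$ of functions $f_\xi\colon\nu\to\nu$, for some limit ordinal $\nu<\gamma$, such that the tree
\[
\{f_\xi\res i\mid\xi<\gamma,\ i<\nu\}
\]
has size less than $\gamma$. Let $S$ be the class of regular uncountable cardinals which carry no slim chain.
\end{Def}

Every inaccessible cardinal is in $S$. A slim chain on $\gamma$ remains one in any extension in which $\gamma$ is regular. Therefore
\begin{equation}\label{eq:down}
S^{V[H]}\subseteq S^V\quad\text{for every generic extension }V[H].
\end{equation}

\begin{Lem}\label{lem:pin}
Suppose $S$ is a non-empty set, $\lambda=\sup S$, and $\lambda^+$ is generically extendible. Then $\lambda^+$ is both the compactness number of $\Lb$ and the least generically extendible cardinal.
\end{Lem}

\begin{proof}
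Let $j\colon V_{\lambda+\omega}\to V_\beta^{V[H]}$ be elementary. Then $j(S)\subseteq S^{V[H]}\subseteq S$, so $j(\lambda)=\sup j(S)\le\lambda$. Hence no cardinal $\le\lambda$ is weakly generically extendible. Apply Theorem~\ref{thm:known}~\ref{known1}.
\end{proof}

The next three lemmas give us control over $S$.

\begin{Lem}\label{lem:exists}
If $\nu$ is an infinite cardinal with $2^{<\nu}=\nu$, then $\nu^+\notin S$.
\end{Lem}

\begin{proof}
Let $f_0$ be constantly $0$. For $0<\xi<\nu^+$, fix a surjection $s_\xi\colon\nu\to\xi$ and put
\[
f_\xi(i)=\sup\{f_{s_\xi(k)}(i)+1\mid k<i\}.
\]
This sequence is $<^*$-increasing. If $\nu$ is regular, then all values are below $\nu$ by induction, and the tree has size at most $\nu^{<\nu}=\nu$. If $\nu$ is singular, then $f_\xi(i)<(|i|+\omega)^+<\nu$ by induction. So level $i$ of the tree has size at most $2^{|i|+\omega}\le\nu$.
\end{proof}

\begin{Lem}\label{lem:nochain}
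If $\gamma$ is Mahlo, then $\mathbb{M}(\mu,\sigma,\gamma)$ forces $\gamma\in S$.
\end{Lem}

\begin{proof}
Let $G$ be generic, and suppose that $(f_\xi\mid\xi<\gamma)$ is a slim chain of functions on $\nu$ in $V[G]$, with tree $T$. We distinguish three cases by the cofinality of $\nu$ in $V[G]$. The second uses Kunen's isomorphism of names argument~\cite{KunenThesis}, and the third is Mitchell's argument against weak Kurepa trees~\cite{Mitchell}.

\emph{Case 1: $\cf(\nu)<\mu$.} The restrictions of the $f_\xi$ to a cofinal set of size $\cf(\nu)$ are distinct. They lie in $V$, since the forcing is $\mu$-closed. This contradicts the inaccessibility of $\gamma$ in $V$.

\emph{Case 2: $\cf(\nu)=\mu$.} Composing with an increasing cofinal sequence, we get a $<^*$-increasing sequence of functions $h_\xi\colon\mu\to\nu$ for $\xi<\gamma$. Let $m$ be a condition forcing this, and work in $V$. By Lemma~\ref{lem:mitchell}~\ref{M1}, for each $\xi$ there are $(p_\xi,q_\xi)\le m$ and a nice $\Add(\mu,\gamma)$-name $\tau_\xi$ with $(p_\xi,q_\xi)\Vdash\dot h_\xi=\tau_\xi$. Let $a_\xi\subseteq\gamma$ be a set of size less than $\sigma$ containing $\dom(q_\xi)$ and all coordinates which occur in $p_\xi$ or $\tau_\xi$.

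Since $\gamma$ is inaccessible, the $\Delta$-system lemma and a count of isomorphism types give $\xi<\xi'$ with the following properties. The functions $q_\xi$ and $q_{\xi'}$ have the same restriction to $r=a_\xi\cap a_{\xi'}$. Moreover, there is an order isomorphism from $a_\xi$ to $a_{\xi'}$ which fixes $r$ pointwise and carries $(p_\xi,\tau_\xi)$ to $(p_{\xi'},\tau_{\xi'})$. Let $\pi$ be the automorphism of $\Add(\mu,\gamma)$ which exchanges $a_\xi$ and $a_{\xi'}$ along this isomorphism. Then $p=p_\xi\cup p_{\xi'}$ is a condition fixed by $\pi$, and $\pi$ exchanges $\tau_\xi$ and $\tau_{\xi'}$.

For each $p'\le p$, the pair $(p',q_\xi\cup q_{\xi'})$ extends both chosen conditions. So no $p'\le p$ forces the negation of $\tau_\xi<^*\tau_{\xi'}$ in $\Add(\mu,\gamma)$. Hence $p\Vdash\tau_\xi<^*\tau_{\xi'}$. Applying $\pi$ gives $p\Vdash\tau_{\xi'}<^*\tau_\xi$, a contradiction.

\emph{Case 3: $\cf(\nu)>\mu$.} By the $\gamma$-c.c., there is an inaccessible $\eta\in(\sigma,\gamma)$ such that $T\in V[G_\eta]$ and $T$ has size at most $\sigma$ there. In $V[G_\eta]$ we have $2^{<\mu}=\mu$ and $2^\mu=\eta>|T|$. By Lemma~\ref{lem:mitchell}~\ref{M2}, $V[G]$ is contained in an extension of $V[G_\eta]$ by a $\sigma$-closed $\mathbb{T}$ followed by $\Add(\mu,[\eta,\gamma))$.

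The poset $\mathbb{T}$ adds no cofinal branch to $T$. Otherwise, build a tree of conditions indexed by ${}^{<\mu}2$ in which the two successors of each node force incompatible facts about the new branch. All these facts concern levels below some $i<\nu$, as $\cf(\nu)>\mu$. Lower bounds along the $2^\mu$ paths then give $2^\mu$ nodes on level $i$ of $T$, which is impossible.

After forcing with $\mathbb{T}$, we still have $\cf(\nu)>\mu$, and the square of $\Add(\mu,[\eta,\gamma))$ is $\mu^+$-c.c. A poset whose square is $\mu^+$-c.c.\ adds no cofinal branch to a tree whose height has cofinality greater than $\mu$ (see~\cite{Unger}). So every $f_\xi$ is in $V[G_\eta]$. This contradicts the inaccessibility of $\gamma$ in $V[G_\eta]$.
\end{proof}

\begin{Lem}\label{lem:small}
Let $\gamma\in S$, and let $\rho$ be an infinite cardinal with $|\nu|^\rho<\gamma$ for all $\nu<\gamma$. Then each poset $\mathbb{P}$ of size at most $\rho$ forces $\gamma\in S$.
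\end{Lem}

\begin{proof}
Suppose not. Passing below a condition, we may assume $\mathbb{P}$ forces that $(\dot f_\xi\mid\xi<\gamma)$ is a slim chain of functions on $\nu$, with tree $\{\dot t_k\mid k<\zeta\}$ for some $\zeta<\gamma$.

Suppose $\cf(\nu)\le\rho$, and let $E\subseteq\nu$ be cofinal of size at most $\rho$. The restrictions $\dot f_\xi\res E$ are forced to be distinct. But each is determined by a partial function from $\mathbb{P}\times E$ to $\nu$, and there are fewer than $\gamma$ of those.

So $\cf(\nu)>\rho$. Let $g_\xi(i)$ be the least ordinal which some condition forces to be $\dot f_\xi(i)$. If $\xi<\xi'$, then for all sufficiently large $i$, every condition forces $\dot f_\xi(i)<\dot f_{\xi'}(i)$. Hence $g_\xi<^*g_{\xi'}$. Also, $g_\xi\res i$ is determined by $i$ and the partial function sending $p\in\mathbb{P}$ to the least $k$ with $p\Vdash\dot f_\xi\res i=\dot t_k$. There are fewer than $\gamma$ such functions. So $(g_\xi\mid\xi<\gamma)$ is a slim chain in $V$, a contradiction.
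\end{proof}

We now come to the main construction. It removes everything above $\lambda$ from $S$, and in particular destroys all inaccessible cardinals above $\lambda$, while making $\lambda^+$ generically extendible.

\begin{Thm}\label{thm:base}
Let $\lambda<\kappa<\Theta$, where $\lambda$ and $\Theta$ are inaccessible and $\kappa$ is extendible in $V_\Theta$. There is a $\lambda$-directed closed poset of size $\Theta$ such that each generic extension $V[G]$ satisfies $\kappa=\lambda^+=2^\lambda$ and $2^\kappa=\kappa^+$, and has an inaccessible cardinal $\theta>\kappa$ with
\[
V_\theta^{V[G]}\vDash\text{``$\kappa$ is generically extendible and $S\subseteq\lambda+1$''.}
\]
\end{Thm}

\begin{proof}
We force in three steps.

\medskip
\emph{Step 1: the preparation.} Let $f$ be given by Theorem~\ref{thm:laver} in $V_\Theta$. Let $\mathbb{A}$ be the Easton support iteration of length $\kappa$ defined as follows. Suppose $\xi>\lambda$ is inaccessible, $f[\xi]\subseteq V_\xi$, and $f(\xi)=(\dot{\mathbb{Q}},\alpha)$, where $\dot{\mathbb{Q}}$ is an $\mathbb{A}_\xi$-name for a $\xi$-directed closed poset. Then stage $\xi$ forces with $\dot{\mathbb{Q}}$. All other stages are trivial. This is Laver's iteration~\cite{Laver}. It is $\lambda$-directed closed, has size $\kappa$, and keeps $\kappa$ inaccessible. Let $A$ be $\mathbb{A}$-generic.

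The first claim is Laver's lifting argument for extendibility embeddings. Arguments of this kind are used for resurrection axioms in~\cite{Tsaprounis} and~\cite{Fuchino}.

\begin{Claim}\label{claim:resurrect}
Let $\mathbb{Q}\in V_\Theta[A]$ be $\kappa$-directed closed, let $Q$ be $\mathbb{Q}$-generic over $V[A]$, and put $U=V[A][Q]$. Let $\nu\in[\kappa,\Theta)$ be a cardinal of $U$. Then there is a $\nu^+$-directed closed $\mathbb{R}\in V_\Theta^U$ such that each generic extension $U[R]$ contains an elementary embedding
\[
k\colon H(\nu^+)^U\to H(k(\nu)^+)^{U[R]}
\]
with critical point $\kappa$, where $\nu^+<k(\kappa)\le k(\nu)<\Theta$.
\end{Claim}

\begin{proof}[Proof of Claim~\ref{claim:resurrect}]
Let $\dot{\mathbb{Q}}\in V_\Theta$ be a name for $\mathbb{Q}$ which is forced to be $\kappa$-directed closed. Take $\alpha<\Theta$ with $V_\alpha\vDash\ZFC$ and $\dot{\mathbb{Q}},\nu\in V_\alpha$. In $V_\Theta$ there is $j\colon V_{\alpha+\omega}\to V_{\beta+\omega}$ with critical point $\kappa$, $j(\kappa)>\alpha$, and $j(f)(\kappa)=(\dot{\mathbb{Q}},\alpha)$. The stages of $j(\mathbb{A})$ in $(\kappa,\alpha]$ are trivial. So $j(\mathbb{A})$ factors as $\mathbb{A}*\dot{\mathbb{Q}}*\dot{\mathbb{A}}'$, where $\mathbb{A}'$ is $\alpha$-directed closed in $U$.

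If $A'$ is $\mathbb{A}'$-generic over $U$, then $j$ lifts in $U[A']$ to $j\colon V_\alpha[A]\to V_\beta[A*Q*A']$. The set $j[Q]$ is in $U[A']$, is directed, and has size less than $j(\kappa)$. So it has a lower bound $m\in j(\mathbb{Q})$. Let $\mathbb{R}$ be $\mathbb{A}'$ followed by $j(\mathbb{Q})$ below $m$. This is $\alpha$-directed closed, and in $U[R]$ the embedding lifts to $j\colon V_\alpha^U\to V_\beta^{U[R]}$. Let $k$ be its restriction to $H(\nu^+)^U$.
\end{proof}

\emph{Step 2: adding slim chains above $\kappa$.} Over $U_0=V[A]$ we define an iteration $(\mathbb{P}_i\mid i\le\Theta)$, with inverse limits at all limit stages below $\Theta$ and the direct limit at $\Theta$. We write $U_i$ for the extension of $U_0$ by $\mathbb{P}_i$. Along the way we define (names for) cardinals $\nu_i$ of $U_i$, with $\nu_0=\kappa$ and $\nu_i=\sup_{h<i}\nu_h$ at limits.

At a stage $i<\Theta$, the poset $\mathbb{P}_i$ is in $V_\Theta[A]$ and is $\kappa$-directed closed. Apply Claim~\ref{claim:resurrect} to $U_i$ and $\nu_i$, and force with the resulting poset. This gives a model $U_i'$ which contains an embedding
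\[
k_i\colon H(\nu_i^+)^{U_i}\to H(\nu_{i+1}^+)^{U_i'},\qquad\text{where }\nu_{i+1}=k_i(\nu_i).
\]
The cardinal $\kappa_i=k_i(\kappa)$ is inaccessible in $U_i'$, and $\nu_i^+<\kappa_i\le\nu_{i+1}$. Now force with
\[
\mathbb{Z}_i=\Col(\nu_i^+,{<}\kappa_i)^{U_i'},
\]
and let $U_{i+1}=U_i'[Z_i]$. As $\mathbb{Z}_i$ is $\kappa_i$-c.c., $\nu_{i+1}$ remains a cardinal.

Stage $i$ is $\nu_i^+$-directed closed, and so is the whole iteration from stage $i$ on. In particular, the recursion can be continued, and
\begin{equation}\label{eq:H}
H(\nu_i^+)^{U_i}=H(\nu_i^+)^{U_\Theta}\quad\text{for all }i<\Theta.
\end{equation}
Moreover, each sequence of ordinals of length $i<\Theta$ in $U_\Theta$ lies in $U_i$, because $i\le\nu_i$. So $\nu_\Theta=\Theta$ is regular in $U_\Theta$. Let $i^*\le\Theta$ be the least non-zero limit ordinal such that $\nu_{i^*}$ is regular in $U_\Theta$, and put $\theta=\nu_{i^*}$.

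\begin{Claim}\label{claim:chains}
For each $i<i^*$, the model $U_i$ satisfies $2^{<\nu_i}=\nu_i$ and $S\cap(\kappa,\nu_i]=\emptyset$.
\end{Claim}

\begin{proof}[Proof of Claim~\ref{claim:chains}]
We use induction on $i$. Both assertions are first-order statements about $\kappa$ and $\nu_i$ in $H(\nu_i^+)$, so by~\eqref{eq:H} they persist to later stages. They hold for $i=0$, since $\kappa$ is inaccessible. At a limit $i<i^*$ they follow from the earlier cases, since $\nu_i$ is singular.

Assume they hold for $i$. By the elementarity of $k_i$, the model $U_i'$ satisfies $2^{<\nu_{i+1}}=\nu_{i+1}$ and $S\cap(\kappa_i,\nu_{i+1}]=\emptyset$. The first statement passes to $U_{i+1}$ by a count of names, as $\mathbb{Z}_i$ is $\kappa_i$-c.c.\ of size $\kappa_i$. The second passes by~\eqref{eq:down}. The only cardinals of $U_{i+1}$ in $(\nu_i,\kappa_i]$ are $\nu_i^+$ and $\kappa_i=\nu_i^{++}$. There we have $2^{<\nu_i}=\nu_i$ and $2^{\nu_i}=\nu_i^+$. So neither is in $S$, by Lemma~\ref{lem:exists}.
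\end{proof}

It follows that in $U_\Theta$ the cardinal $\theta$ is inaccessible and $S\cap(\kappa,\theta)=\emptyset$. Because of $Z_0$, we also have $2^\kappa=\kappa^+$ there.

\medskip
\emph{Step 3: collapsing $\kappa$.} The target of $k_i$ is not an initial part of $U_\Theta$, since it does not contain $Z_i$. We repair this by collapsing $\kappa$ with a poset whose image under $k_i$ has $\mathbb{Z}_i$ as a factor. The idea comes from Kunen's universal collapse~\cite{KunenSat}.

For inaccessible $\xi>\lambda$, let $\mathbb{K}(\xi)$ be the product, with supports of size less than $\lambda$, of the posets $\Col(\nu,{<}\xi)$ for all regular $\nu\in[\lambda,\xi)$. Let $\mathbb{K}=\mathbb{K}(\kappa)$. This poset is $\lambda$-directed closed and contained in $H(\kappa)$. So it is the same in all the models $U_i$ and $U_i'$, and each $k_i$ fixes its conditions. In $U_i'$ we have
\begin{equation}\label{eq:factor}
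k_i(\mathbb{K})=\mathbb{K}(\kappa_i)\cong\mathbb{K}\times\mathbb{Z}_i\times\mathbb{H}_i,
\end{equation}
where the first factor is embedded by inclusion. Here $\mathbb{H}_i$ is the product of the remaining coordinates: the posets $\Col(\nu,[\kappa,\kappa_i))$ for regular $\nu\in[\lambda,\kappa)$, and the posets $\Col(\nu,{<}\kappa_i)$ for regular $\nu\in[\kappa,\kappa_i)$ other than $\nu_i^+$.

A maximal antichain $D$ of $\mathbb{K}$ in $U_\Theta$ belongs to $U_0$. It is maximal in $k_0(\mathbb{K})$ by~\eqref{eq:factor}, and $D\subseteq k_0(D)$. So $k_0(D)=D$, which implies $|D|<\kappa$. Thus $\mathbb{K}$ is $\kappa$-c.c.

Let $K$ be $\mathbb{K}$-generic over $U_\Theta$. Our final extension is $V[G]=U_\Theta[K]$, given by the $\lambda$-directed closed poset $\mathbb{A}*\dot{\mathbb{P}}_\Theta*\dot{\mathbb{K}}$. It satisfies $\kappa=\lambda^+=2^\lambda$ and $2^\kappa=\kappa^+$, and $\theta$ is inaccessible in it. Put $W=V_\theta^{V[G]}$. Since $2^{<\lambda}=\lambda$, Lemma~\ref{lem:exists} gives $\kappa\notin S^W$. Together with~\eqref{eq:down}, this shows $S^W\subseteq\lambda+1$. It remains to prove the following.

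\begin{Claim}\label{claim:ext}
$\kappa$ is generically extendible in $W$.
\end{Claim}

\begin{proof}[Proof of Claim~\ref{claim:ext}]
Let $\kappa<\alpha<\theta$, and choose $i<i^*$ with $|V_\alpha^W|<\nu_i$. Let $F$ be $\mathbb{H}_i$-generic over $W$, equivalently over $U_\Theta[K]$. Then $K\times F$ is generic over $U_i'[Z_i]$. So, by~\eqref{eq:factor}, $K'=K\times Z_i\times F$ is $k_i(\mathbb{K})$-generic over $U_i'$, and $k_i[K]=K\subseteq K'$. Hence $k_i$ lifts in $W[F]$ to an elementary embedding
\[
k\colon H(\nu_i^+)^{U_i}[K]\to H(\nu_{i+1}^+)^{U_i'}[K'].
\]
Recall that forcing with a poset in $H(\chi)$, for regular $\chi$, turns $H(\chi)$ into the $H(\chi)$ of the extension. By this fact and~\eqref{eq:H}, the domain of $k$ is $H(\nu_i^+)^W$. As $\kappa_i\le\nu_{i+1}$, its target is
\[
H(\nu_{i+1}^+)^{U_{i+1}}[K\times F]=H(\nu_{i+1}^+)^{U_\Theta}[K\times F]=H(\nu_{i+1}^+)^{W[F]}.
\]
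Both structures contain all subsets of their elements, in $W$ and in $W[F]$ respectively. Therefore $k(V_\alpha^W)=V_{k(\alpha)}^{W[F]}$. The restriction of $k$ to $V_\alpha^W$ is an elementary embedding into this rank, with critical point $\kappa$ and $k(\kappa)=\kappa_i>\alpha$.
\end{proof}

With Claim~\ref{claim:ext}, Theorem~\ref{thm:base} is proved.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:values}]
Since $\kappa$ is extendible, there is a supercompact $\lambda\in(\sigma,\kappa)$ \cite[Section~23]{Kanamori}. By Laver's theorem~\cite{Laver}, a $\sigma^+$-directed closed poset of size $\lambda$ makes the supercompactness of $\lambda$ indestructible by $\lambda$-directed closed forcing. This small forcing keeps $\kappa$ and $\Theta$ extendible, so we may assume it has been done. Extendibility is a $\Pi_3$ property and $V_\Theta\prec_{\Sigma_3}V$ \cite[Section~23]{Kanamori}, so $\kappa$ is extendible in $V_\Theta$.

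Let $V[G]$ and $W=V_\theta^{V[G]}$ be given by Theorem~\ref{thm:base}. By Theorem~\ref{thm:known}~\ref{known2} and~\eqref{eq:down}, in every $\lambda^+$-c.c.\ extension of $W$ the cardinal $\lambda^+$ of $W$ is generically extendible and $S\subseteq\lambda+1$. Such an extension is the rank $V_\theta$ of the corresponding extension of $V[G]$, where $\theta$ is still inaccessible. By Lemma~\ref{lem:pin}, it is enough in each case to find one in which $\lambda$ has the required form and $\sup S=\lambda$.

\ref{V1} In $W$ itself, $\lambda$ is supercompact, and hence in $S$.

\ref{V2} Force over $W$ with $\mathbb{M}(\omega,\sigma,\lambda)$, which has size $\lambda$. It preserves the cardinals $\le\sigma$ and forces $\lambda=\sigma^+$. By Lemma~\ref{lem:nochain}, it forces $\lambda\in S$.

\ref{V3} Call an inaccessible cardinal $\eta$ \emph{good} if each poset of size at most $\eta$ forces $\eta^{+4}\in S$, where $\eta^{+4}$ is computed before forcing. We claim that in $W$ some normal measure on $\lambda$ concentrates on the good cardinals.

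In $V[G]$, let $\mu=\lambda^{++}$, so that $\mu^{<\mu}=\mu$. There is a Mahlo cardinal $\gamma>\Theta$ in $V[G]$, since an extendible cardinal gives a proper class of Mahlo cardinals in $V$. Let $V^*$ be an extension of $V[G]$ by $\mathbb{M}(\mu,\mu^+,\gamma)$. In $V^*$ we have $\gamma=\lambda^{+4}\in S$ by Lemma~\ref{lem:nochain}. No $\lambda$-sequences were added, so $|\nu|^\lambda<\gamma$ for all $\nu<\gamma$. By Lemma~\ref{lem:small}, $\lambda$ is good in $V^*$.

By indestructibility, $\lambda$ is supercompact in $V^*$. Take an embedding of $V^*$ with critical point $\lambda$ whose target contains $V_{\gamma+\omega}^{V^*}$. Then $\lambda$ is good in the target, so the derived normal measure $D$ contains the set $B$ of good cardinals below $\lambda$. The Mitchell poset is $\lambda^{++}$-closed, and $2^\lambda=\lambda^+$ in $V[G]$. So $D$ belongs to $V[G]$, and hence to $W$. The members of $B$ are good in $W$, because $W$ and $V^*$ have the same $V_\lambda$. This proves the claim.

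Now force over $W$ with the poset of Theorem~\ref{thm:prikry} for $D$ and $B$. It is $\lambda^+$-c.c.\ and forces $\lambda=\omega_\omega$. A slim chain on $(\eta_n^{+4})^W$ would be coded by a subset of this cardinal. So it would lie in an extension of $W$ by a poset of size $\eta_n$, and it would be a slim chain there. This is impossible, as $\eta_n$ is good. Hence all the cardinals $(\eta_n^{+4})^W$ are in $S$, and $\sup S=\lambda$.
\end{proof}

\begin{Cor}\label{cor:omegan}
If $\ZFC$ is consistent with two extendible cardinals, then for each $n$ with $1\le n<\omega$ it is consistent that $\omega_n$ is both the compactness number of $\Lb$ and the least generically extendible cardinal. The same holds for $\omega_{\omega+1}$.
\end{Cor}

\begin{proof}
For $n\ge3$, take $\sigma=\omega_{n-2}$ in Theorem~\ref{thm:values}~\ref{V2}. For $\omega_{\omega+1}$, use Theorem~\ref{thm:values}~\ref{V3}. The case $n=1$ is Ikegami's theorem. For $n=2$, use Usuba's model in which $\omega_2$ is the least generically extendible cardinal \cite[Section~3]{Usuba}. There $\omega_1$ is not weakly generically extendible either, since a generic embedding which moves $\omega_1$ has critical point $\omega_1$.
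\end{proof}

To sum up this section:
\begin{enumerate}[(1)]
\item In $\ZFC$, no generic embedding into a rank of a generic extension can move the supremum of $S$ when $S$ is a set. So a bounded $S$ gives a lower bound for the compactness number.
\item This bound can be attained at each $\omega_n$ with $n\ge3$, at $\omega_{\omega+1}$, and at the successor of a supercompact cardinal.
\end{enumerate}

\section{Questions}\label{sec:Q}

Three questions remain that we were unable to settle.

\begin{Q}
Can the compactness number of $\Lb$ be $\omega_{\omega+2}$? Can it be a limit cardinal?
\end{Q}

Lemma~\ref{lem:pin} cannot give $\omega_{\omega+2}$. A sequence of length $\omega_{\omega+1}$ in $\prod_n\omega_n$ which increases modulo finite sets, read as a sequence of step functions on $\omega_\omega$, is a slim chain.

\begin{Q}
Is a proper class of Woodin cardinals enough for the consistency of ``the compactness number of $\Lb$ is $\omega_3$''?
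\end{Q}

In all our models the compactness number is generically extendible, so they leave the following open.

\begin{Q}[Ikegami {\cite[Question~1]{Ikegami}}]
Can the compactness number of $\Lb$ exist when no cardinal is generically extendible?
\end{Q}

\end{document}
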